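\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the generalized energy identity for harmonic maps from degenerating surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Zhu's generalized energy identity for harmonic maps from degenerating Riemann surfaces, and of the accompanying criteria for compactness modulo bubbles. The only theorems on harmonic maps that we quote are $\epsilon$-regularity and the removal of point singularities. In particular, the bubble tree theorem for a fixed domain is not assumed.
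\end{abstract}

\section{Introduction}

Let $N$ be a closed Riemannian manifold, let $\Sigma_n$ be closed Riemann surfaces, and let
\begin{equation}\label{seq}
u_n:\Sigma_n\to N,\qquad E(u_n)\le\Lambda<\infty,
\end{equation}
be harmonic maps. We are concerned with where the energy of such a sequence goes in the limit.

When the domain is fixed, a subsequence converges smoothly outside a finite set, and rescaling at the points of that set produces harmonic spheres, called bubbles \cite{SU}. The cylinders that join the bubbles to each other and to the limit map are called necks. By the theorems of Jost \cite{J} and Parker \cite{Pa}, the necks lose all their energy and their images shrink to points. Both conclusions can fail when the conformal structures degenerate \cite{Pa}; the necks then approach geodesics \cite{CT,CLW}.

Zhu \cite{Z} measured this failure exactly. For a harmonic map $u$ on a flat cylinder $P=[a,b]\times S^1$, where $S^1=\R/2\pi\mathbb Z$, put
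\[
\alpha(u,P)=\int_{\{t\}\times S^1}\big(|u_t|^2-|u_\theta|^2-2i\,u_t\cdot u_\theta\big)\,d\theta,
\qquad
L(u,P)=\int_a^b\Big(\int_{S^1}|u_t|^2d\theta\Big)^{1/2}dt.
\]
The number $\alpha$ does not depend on $t$, and $L$ is called the average length.

Suppose now that the $\Sigma_n$ have genus $g>1$ and hyperbolic metrics $h_n$, and that they degenerate to a punctured hyperbolic surface $(\Sigma,h)$ by pinching disjoint simple closed geodesics $\gamma_n^1,\dots,\gamma_n^p$ of lengths $\ell_n^j\to0$ (see Sect.~4). Let $P_n^j$ be the standard collar of $\gamma_n^j$, let $\alpha_n^j=\alpha(u_n,P_n^j)$, and let $\overline\Sigma$ be $\Sigma$ with its punctures filled in.

\begin{theorem}[Zhu]\label{main}
After passing to a subsequence of \eqref{seq}, there are a harmonic map $u:\overline\Sigma\to N$, finitely many points $x_i\in\Sigma$, finitely many bubbles $\sigma^{i,l}:S^2\to N$ at each $x_i$, and finitely many bubbles $\omega^{j,k}:S^2\to N$ at the $j$-th pair of punctures, such that $u_n\to u$ in $C^\infty_{loc}(\Sigma\setminus\{x_i\})$ and
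\begin{equation}\label{identity}
\lim_{n\to\infty}E(u_n)=E(u)+\sum_{i,l}E(\sigma^{i,l})+\sum_{j,k}E(\omega^{j,k})
+\sum_{j=1}^p\lim_{n\to\infty}|\re\alpha_n^j|\,\frac{\pi^2}{\ell_n^j}.
\end{equation}
\end{theorem}

The same argument describes the necks, which are finite in number. As constructed in Sect.~3, they stop at a distance $R$ from the positions at which limit maps are taken. Throughout the paper,
\[
X_n(R)=o(1)\quad\text{means}\quad\lim_{R\to\infty}\limsup_{n\to\infty}|X_n(R)|=0.
\]
If $X_n$ does not depend on $R$, this is ordinary convergence to zero.

\begin{theorem}[Zhu]\label{necks}
Along the subsequence of Theorem \ref{main}, the necks that arise at blow-up points have energy, average length and oscillation $o(1)$. The remaining necks in $P_n^j$ have total energy and total average length
\[
|\re\alpha_n^j|\,\frac{\pi^2}{\ell_n^j}+o(1)\qquad\text{and}\qquad
\sqrt{|\re\alpha_n^j|}\;\frac{2\pi^2}{\ell_n^j}+o(1).
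\]
Moreover $|\im\alpha_n^j|/\ell_n^j\to0$, and:
\begin{itemize}
\item[(1)] $u_n$ converges in $W^{1,2}$ modulo bubbles, that is, all necks have energy $o(1)$, if and only if $|\re\alpha_n^j|/\ell_n^j\to0$ for every $j$;
\item[(2)] $u_n$ converges in $C^0$ modulo bubbles, that is, all necks have oscillation $o(1)$, if and only if $\sqrt{|\re\alpha_n^j|}/\ell_n^j\to0$ for every $j$.
\end{itemize}
\end{theorem}

The proof in \cite{Z} quotes the theorems of Jost and Parker, both away from the collars and inside them. It then removes the bubble trees from a collar one at a time. On what is left, it differentiates the equation and obtains exponential decay of the angular energy by comparison with an ODE, following \cite{Pa,LW}. Later treatments, several with more general aims, also rest on decay estimates. Huxol, Rupflin and Topping \cite{HRT} combine the ODE method with the fixed-domain theory. Park \cite{Pk} combines it with a construction of the bubble tree by marked points. Li and Qi \cite{LQ} develop the three-circle method of \cite{QT}, and Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} use pointwise estimates on annuli.

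We need neither a decay estimate nor the fixed-domain theory. Two observations replace them.
\begin{itemize}
\item[(a)] On a neck, the $L^2(S^1)$-distance $f(t)$ from $u(t,\cdot)$ to its mean satisfies $2f''\ge\|u_\theta\|_{L^2(S^1)}$. This comes from the undifferentiated equation, and a single integration controls both energy and length (Lemma \ref{convex}).
\item[(b)] In polar coordinates centred at a \emph{median} of the energy, a blow-up point becomes a cylinder with $\alpha=0$, and each new blow-up point carries at most half of the energy. One proposition on cylinders therefore handles both the collars and the whole bubble tree (Proposition \ref{point}).
\end{itemize}

Several ingredients are borrowed. The invariant $\alpha$ and its relation to energy and length are from \cite{Z}. Testing the equation with $u$ minus a rotationally symmetric function goes back to \cite{SU,DT}. Inequality \eqref{chord} is the device that Colding and Minicozzi \cite{CM} use for energy convexity, and differentiating an $L^2$-norm rather than its square is a classical idea associated with Carleman. The layout of the necks in Proposition \ref{cyl} is that of \cite{Z,HRT}. Recursive rescaling with decreasing mass appears in \cite{PW,Pa}, with the centre of mass and a chosen scale in place of the median. We have not found (a) or (b) in the literature.

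Sect.~2 states the facts we quote. Sect.~3 contains the analysis, all of it on cylinders. In Sect.~4 we apply it to degenerating surfaces.

\section{Preliminaries}

Embed $N$ isometrically in a Euclidean space. The energy $E(u,\Omega)=\frac12\int_\Omega|\nabla u|^2$ and harmonicity are conformally invariant. We write $e(u)$ for the measure $\Omega\mapsto E(u,\Omega)$, and $D_r$ for the disc of radius $r$ about $0\in\mathbb C$.

In a conformal coordinate $z$, the harmonic map equation says that $\Delta u$ is normal to $N$, and it gives $|\Delta u|\le C|\nabla u|^2$. Hence $\partial_{\bar z}(u_z\cdot u_z)=0$, that is, the Hopf differential is holomorphic. Since $N$ is compact and is locally a graph over its tangent spaces, the component of $x-y$ normal to $T_xN$ has length at most $C|x-y|^2$ for all $x,y\in N$. So there is $\kappa=\kappa(N)>0$ such that every harmonic map satisfies
\begin{equation}\label{chord}
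|(u-y)\cdot\Delta u|\le\kappa\,|u-y|^2\,|\nabla u|^2\qquad\text{for all }y\in N.
\end{equation}

\begin{theorem}[Sacks--Uhlenbeck \cite{SU}]\label{SU}
There are $\epsilon_0,C,C_k>0$, depending only on $N$ and $k$, with the following properties.
\begin{itemize}
\item[(1)] If $u:D_1\to N$ is harmonic and $E(u,D_1)\le\epsilon_0$, then $|\nabla u|^2\le CE(u,D_1)$ and $|\nabla^ku|\le C_k$ on $D_{1/2}$.
\item[(2)] A harmonic map $D_1\setminus\{0\}\to N$ of finite energy extends to a smooth harmonic map on $D_1$.
\end{itemize}
\end{theorem}

We record the usual consequence. Let $h_n\to h$ in $C^\infty_{loc}$ on a surface $M$, the metrics being all flat or all hyperbolic. Near any point, the exponential maps identify a small $h_n$-disc isometrically with a fixed model disc. This gives conformal charts for $h_n$ that converge smoothly to a conformal chart for $h$.

\begin{lemma}\label{weak}
Let $u_n$ be $h_n$-harmonic maps of bounded energy, defined on open sets that exhaust $M$. Along a subsequence there are a harmonic map $u:M\to N$ and finitely many points $x_i$ such that $u_n\to u$ in $C^\infty_{loc}(M\setminus\{x_i\})$ and
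\[
e(u_n)\rightharpoonup\mu=e(u)+\sum_i m_i\delta_{x_i},\qquad m_i\ge\epsilon_0,
\]
when tested against continuous functions of compact support.
\end{lemma}

\begin{proof}
Take a weak limit $\mu$ of $e(u_n)$. It is finite, so only finitely many points $x_i$ have mass at least $\epsilon_0$. Near any other point, Theorem \ref{SU}(1) applies in the charts above and gives a smoothly convergent subsequence. The limit $u$ has $e(u)=\mu$ off the $x_i$, and it extends across them by Theorem \ref{SU}(2).
\end{proof}

We call $x_i$ a \emph{blow-up point of mass} $m_i$. If $M=\R\times S^1$, which is conformally a twice punctured sphere, then $u$ extends to a harmonic map on $S^2$.

\section{Harmonic maps from cylinders}

Let $u$ be harmonic on $P=[a,b]\times S^1$, and put $|P|=b-a$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\{t\}\times S^1)$, so these are functions of $t$. By Cauchy's theorem for the Hopf differential,
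\[
\alpha=\|u_t\|^2-\|u_\theta\|^2-2i\langle u_t,u_\theta\rangle
\]
is constant. Clearly
\begin{equation}\label{alpha}
|\alpha|\le\|\nabla u\|^2,\qquad\text{and hence}\qquad|\alpha|\,|P|\le2E(u,P).
\end{equation}
Fix $\epsilon_1\in(0,1]$ with $\pi\kappa\epsilon_1^2\le\frac12$.

\begin{lemma}\label{convex}
Suppose that $\|\nabla u\|\le\epsilon_1$ on $[a,b]$. Then
\begin{equation}\label{key}
\int_a^b\|u_\theta\|\,dt\le B:=2\|u_t(a)\|+2\|u_t(b)\|.
\end{equation}
Consequently, each of the following numbers has absolute value at most $B$:
\begin{equation}\label{three}
E(u,P)-\tfrac12|\re\alpha|\,|P|,\qquad L(u,P)-\sqrt{|\re\alpha|}\,|P|,\qquad\tfrac12|\im\alpha|\,|P|.
\end{equation}
\end{lemma}

\begin{proof}
Subtract from $u$ its mean over each circle:
\[
v(t,\theta)=\frac1{2\pi}\int_{S^1}\big(u(t,\theta)-u(t,\theta')\big)\,d\theta'.
\]
By Cauchy--Schwarz, $|u(t,\theta)-u(t,\theta')|^2\le\pi\|u_\theta\|^2$. Apply \eqref{chord} with $y=u(t,\theta')$, average over $\theta'$, and integrate over $\theta$. This gives
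\[
|\langle v,\Delta u\rangle|\le\pi\kappa\|u_\theta\|^2\|\nabla u\|^2\le\tfrac12\|u_\theta\|^2.
\]
Since $v$ has mean zero, integration by parts in $\theta$ yields
\[
\langle v,v_{tt}\rangle=\langle v,u_{tt}\rangle=\langle v,\Delta u\rangle+\|u_\theta\|^2\ge\tfrac12\|u_\theta\|^2.
\]
For $\eta>0$ let $f=(\|v\|^2+\eta^2)^{1/2}$. From $ff'=\langle v,v_t\rangle$ we get $|f'|\le\|v_t\|\le\|u_t\|$, and then
\[
ff''=\|v_t\|^2-(f')^2+\langle v,v_{tt}\rangle\ge\tfrac12\|u_\theta\|^2.
\]
Wirtinger's inequality gives $f\le\|u_\theta\|+\eta$. Therefore
\[
2f''\ge\frac{\|u_\theta\|^2}{\|u_\theta\|+\eta}\ge\|u_\theta\|-\eta.
\]
Integrating over $[a,b]$ and letting $\eta\to0$ proves \eqref{key}.

For \eqref{three}, note that $\big|\|u_t\|^2-|\re\alpha|\big|\le\big|\|u_t\|^2-\re\alpha\big|=\|u_\theta\|^2$. As $\|\nabla u\|\le1$, each of the functions
\[
\tfrac12\|\nabla u\|^2-\tfrac12|\re\alpha|,\qquad\|u_t\|-\sqrt{|\re\alpha|},\qquad\tfrac12|\im\alpha|
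\]
is bounded in absolute value by $\|u_\theta\|$. Now integrate.
\end{proof}

Write $Z_t=[t-1,t+1]\times S^1$. By Theorem \ref{SU}(1), there is $\epsilon=\epsilon(N)>0$ such that
\begin{equation}\label{reg}
E(u,Z_t)\le\epsilon\quad\Longrightarrow\quad
\|\nabla u(t)\|^2\le2\pi\sup_{\{t\}\times S^1}|\nabla u|^2\le CE(u,Z_t)\le\epsilon_1^2.
\end{equation}

\begin{proposition}\label{cyl}
Let $u_n$ be harmonic on $P_n=[0,T_n]\times S^1$, with $T_n\to\infty$ and $E(u_n,P_n)\le\Lambda$. Put $\alpha_n=\alpha(u_n,P_n)$ and $P_n(R)=[R,T_n-R]\times S^1$. Along a subsequence there are $q\ge0$ and positions
\[
0=s_n^0<s_n^1<\dots<s_n^{q+1}=T_n,\qquad s_n^{k+1}-s_n^k\to\infty,
\]
with the following properties.
\begin{itemize}
\item[(1)] For $1\le k\le q$, the translates $u_n(s_n^k+t,\theta)$ converge as in Lemma \ref{weak} to a harmonic sphere $w^k$, with limit measure $\mu^k$. Its total mass $|\mu^k|$ is $E(w^k)$ plus the masses of the blow-up points.
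\item[(2)] We have $|\im\alpha_n|\,T_n\to0$, and the \emph{necks} $I_n^k(R)=[s_n^k+R,\,s_n^{k+1}-R]\times S^1$ satisfy
\[
\sum_{k=0}^qE(u_n,I_n^k(R))=\tfrac12|\re\alpha_n|\,T_n+o(1),\qquad
\sum_{k=0}^qL(u_n,I_n^k(R))=\sqrt{|\re\alpha_n|}\,T_n+o(1).
\]
\item[(3)] $\displaystyle E(u_n,P_n(R))=\sum_{k=1}^q|\mu^k|+\tfrac12|\re\alpha_n|\,T_n+o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Mark $0$, $T_n$, and every integer $i$ for which $[i,i+1]\times S^1$ lies in $P_n$ and carries energy greater than $\epsilon/3$. There are at most $3\Lambda/\epsilon+2$ marks. Along a subsequence their number is constant, and each gap between consecutive marks either stays bounded or tends to infinity. Group together the marks separated by bounded gaps, and pick one $s_n^k$ from each group, taking $0$ and $T_n$ from the first and last.

Along a further subsequence, the measures $e(u_n)$ translated by $-s_n^k$ converge weakly to finite measures $\mu^k$ on $\R\times S^1$, for $0\le k\le q+1$. Lemma \ref{weak} gives (1).

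If $R$ exceeds a constant independent of $n$, then for every level $t$ of a neck, $Z_t$ is covered by three unmarked unit cylinders. By \eqref{reg}, Lemma \ref{convex} applies to each neck. Its boundary term $B$ is $o(1)$, by \eqref{reg} again and because
\[
\limsup_{n\to\infty}E(u_n,Z_{s_n^k\pm R})\le\mu^k(Z_{\pm R})\longrightarrow0\qquad(R\to\infty).
\]
Now sum \eqref{three} over the necks. Their lengths add up to $T_n-2(q+1)R$, and $\alpha_n\to0$ by \eqref{alpha}. This proves (2).

The rest of $P_n(R)$ consists of the cylinders $[s_n^k-R,s_n^k+R]\times S^1$ with $1\le k\le q$. Their energies are $|\mu^k|+o(1)$, so (3) follows.
\end{proof}

\begin{lemma}\label{osc}
In Proposition \ref{cyl}, the oscillation of $u_n$ is $o(1)$ on every neck if and only if $\sqrt{|\re\alpha_n|}\,T_n\to0$.
\end{lemma}

\begin{proof}
If $\sqrt{|\re\alpha_n|}\,T_n\to0$, then also $|\re\alpha_n|T_n\to0$, so each neck has energy and average length $o(1)$. By \eqref{reg}, used inside $I_n^k(R-1)$, the map $u_n$ is within $o(1)$ of its mean on every circle of $I_n^k(R)$. These means trace a curve of length at most $L(u_n,I_n^k(R))/\sqrt{2\pi}=o(1)$.

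Conversely, suppose that a harmonic map $u$ sends $I=[a,b]\times S^1$ within distance $\delta$ of a point $y\in N$, where $\kappa\delta^2\le\frac12$. By \eqref{chord} and \eqref{alpha}, the function $F=\|u-y\|^2$ satisfies
\[
F''=2\|\nabla u\|^2+2\langle u-y,\Delta u\rangle\ge\|\nabla u\|^2\ge|\alpha|.
\]
Hence $\frac14|\alpha||I|^2\le F(a)+F(b)-2F(\frac{a+b}2)\le4\pi\delta^2$, that is, $\sqrt{|\alpha|}\,|I|\le4\sqrt\pi\,\delta$. If all necks have oscillation $o(1)$, summing this bound and using $\alpha_n\to0$ gives $\sqrt{|\alpha_n|}\,T_n\to0$.
\end{proof}

It remains to account for the blow-up points.

\begin{proposition}\label{point}
Let harmonic maps $u_n:D_1\to N$ converge as in Lemma \ref{weak}, with limit measure $\mu$ and a blow-up point of mass $m$ at $0$. Along a subsequence, finitely many bubbles form at $0$, and their energies add up to $m$. The necks at $0$ have energy, average length and oscillation $o(1)$.
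\end{proposition}

\begin{proof}
We use induction on the least integer $\nu\ge0$ with $m<(3/2)^\nu\epsilon_0$. The case $\nu=0$ is empty, since $m\ge\epsilon_0$.

Choose $\rho<1$ with $\mu(\overline{D_\rho})<\frac43m$. By the intermediate value theorem there is a point $z_n$ such that the horizontal line and the vertical line through $z_n$ each bisect the energy of $u_n$ in $D_\rho$. For large $n$,
\begin{equation}\label{half}
\text{the part of $D_\rho$ on either side of either line has energy less than $\tfrac23m$.}
\end{equation}
Any disc about $0$ eventually has energy greater than $\frac23m$, so it meets both lines. Thus $z_n\to0$.

The coordinates $z=z_n+\frac\rho2e^{-t-i\theta}$ turn $u_n$ into a harmonic map on $[0,\infty)\times S^1$. Its energy is finite, so $\alpha_n=0$ by \eqref{alpha}. Choose $T_n\ge n$ so that the disc $\{t\ge T_n-n\}$ has energy at most $1/n$. By Theorem \ref{SU}(1), the innermost disc $\{t\ge T_n-R\}$ has oscillation $o(1)$ as well as energy $o(1)$. The disc $\{t\ge R\}$ has energy $m+o(1)$. Proposition \ref{cyl}(3) therefore gives
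\[
m=\sum_{k=1}^q|\mu^k|=\sum_{k=1}^qE(w^k)+\sum m',
\]
where $m'$ runs over the masses of the blow-up points of all the $\mu^k$. The necks of this cylinder have the stated properties by Proposition \ref{cyl}(2) and Lemma \ref{osc}.

Each new blow-up point has a neighbourhood in $\R\times S^1$ on which $\cos\theta$ or $\sin\theta$ has a fixed sign. In the $z$-plane this neighbourhood lies on one side of one of the two lines. So $m'\le\frac23m$ by \eqref{half}, and the induction hypothesis applies at each of these finitely many points. The bubbles at $0$ are the nonconstant $w^k$ together with the bubbles obtained at the new points.
\end{proof}

\begin{remark}
Each bubble is, by construction, a limit of conformal rescalings of $u_n$ in $C^\infty_{loc}$ outside a finite subset of $S^2$. Compact sets in the complements of these finite subsets correspond, for different bubbles, to eventually disjoint regions of the domain. So no bubble is counted twice. On a fixed surface, Proposition \ref{point} gives the theorems of Jost and Parker.
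\end{remark}

\section{Harmonic maps from degenerating surfaces}

\noindent{\bf Hyperbolic surfaces.} Degeneration has its usual meaning \cite{Hu,Z}. The limit $(\Sigma,h)$ is a complete hyperbolic surface of finite area with $p$ pairs of cusps, each conformally a punctured disc. There are diffeomorphisms
\[
\tau_n:\Sigma_n\setminus\textstyle\bigcup_j\gamma_n^j\to\Sigma
\]
which take the two sides of $\gamma_n^j$ to the $j$-th pair of cusps, and $(\tau_n)_*h_n\to h$ in $C^\infty_{loc}$. We use $\tau_n$ to regard $u_n$ as a map on $\Sigma$.

We quote two facts of hyperbolic geometry \cite{B}. The covering of $\Sigma_n$ associated with a simple closed geodesic of length $\ell$ is the cylinder
\[
\Big(0,\frac{2\pi^2}{\ell}\Big)\times S^1\quad\text{with metric}\quad
\Big(\frac{\ell}{2\pi\sin(\ell t/2\pi)}\Big)^2(dt^2+d\theta^2).
\]
Put $d=\min\{t,\,2\pi^2/\ell-t\}$. The first fact is the collar lemma: the part where $d\ge\frac{2\pi}\ell\arctan\sinh\frac\ell2$ embeds in $\Sigma_n$, and disjoint geodesics give disjoint images. These images are the collars $P_n^j$. Since $\arctan\sinh x\le x$, the threshold for $d$ is at most $\pi$, and so
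\begin{equation}\label{T}
T_n^j:=|P_n^j|=2\pi^2/\ell_n^j+O(1).
\end{equation}
The second fact is that a noncontractible loop in this cylinder through a point at level $t$ has length $\lambda$ with $\sinh\frac\lambda2\ge\sinh\frac\ell2\big/\sin\frac{\ell t}{2\pi}$. As $\ell d/\pi^2\le\sin\frac{\ell t}{2\pi}\le\ell d/2\pi$, we obtain
\begin{equation}\label{loops}
\sinh(\lambda/2)\ge\pi/d,\qquad\operatorname{length}(\{t\}\times S^1)\le\pi^2/d.
\end{equation}

Let $P_n^j(R)$ be the collar shortened by $R$ at both ends, and let $\Sigma_n(R)=\Sigma_n\setminus\bigcup_jP_n^j(R)$. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{exhaust}
Every compact $K\subset\Sigma$ lies in $\tau_n(\Sigma_n(R))$ when $R$ and $n$ are large. For every $R$, the sets $\tau_n(\Sigma_n(R))$ with $n$ large lie in a fixed compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
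By the convergence of the metrics, there is $r>0$ such that, for large $n$, any loop of length less than $r$ through a point of $\tau_n^{-1}(K)$ stays in an embedded disc. By \eqref{loops}, every point of $P_n^j(R)$ lies on a noncontractible circle of length at most $\pi^2/R$. This proves the first assertion.

For the second, obtain a compact set $K$ by cutting off the cusps of $\Sigma$ along horocycles of length $\delta$. The complement of $\tau_n^{-1}(K)$ consists of annuli $A_n^j$ with cores $\gamma_n^j$, whose boundary curves are shorter than $2\delta$ for large $n$. Lift the closure of $A_n^j$ to the covering cylinder of $\gamma_n^j$. By \eqref{loops}, $d\ge\pi/\sinh\delta$ on the boundary of the lift. The same holds throughout, because $t$ attains its extrema on the boundary. If $\pi/\sinh\delta\ge R+\pi$, then $A_n^j\subset P_n^j(R)$ for all $j$, and so $\tau_n(\Sigma_n(R))\subset K$.
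\end{proof}

\noindent{\bf Generalized energy identity.}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{weak} on $\Sigma$ gives the map $u$, the points $x_i$ with masses $m_i$, and the asserted convergence. By Theorem \ref{SU}(2), $u$ extends to $\overline\Sigma$. The weak convergence of $e(u_n)$ and Lemma \ref{exhaust} give
\[
E(u_n,\Sigma_n(R))=E(u)+\sum_im_i+o(1).
\]
Apply Proposition \ref{cyl} to each collar, and call the resulting measures $\mu^{j,k}$. By \eqref{alpha} we have $\alpha_n^j\to0$, so \eqref{T} allows us to replace $T_n^j$ by $2\pi^2/\ell_n^j$:
\[
E(u_n,P_n^j(R))=\sum_k|\mu^{j,k}|+|\re\alpha_n^j|\,\frac{\pi^2}{\ell_n^j}+o(1).
\]
The term $|\re\alpha_n^j|\pi^2/\ell_n^j$ is bounded, by \eqref{alpha}, so we may assume that it converges.

Now apply Proposition \ref{point} at each $x_i$, in the conformal charts of Sect.~2, and at each blow-up point of each $\mu^{j,k}$. It expresses $m_i$ as the total energy of bubbles $\sigma^{i,l}$ at $x_i$. It also expresses $\sum_k|\mu^{j,k}|$ as the total energy of finitely many bubbles, which we list as the $\omega^{j,k}$. These form inside $P_n^j(R)$ for every $R$, hence at the $j$-th pair of punctures. Adding the displayed formulas, and letting $n\to\infty$ and then $R\to\infty$, gives \eqref{identity}.
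\end{proof}

\noindent{\bf Asymptotic behaviour of the necks.}

\begin{proof}[Proof of Theorem \ref{necks}]
The necks at blow-up points are covered by Proposition \ref{point}. For the others, apply Proposition \ref{cyl}(2) and Lemma \ref{osc} to $P_n^j$, replacing $T_n^j$ by $2\pi^2/\ell_n^j$ as before. The former gives the energy, the average length, the limit of $|\im\alpha_n^j|/\ell_n^j$ and assertion (1). The latter gives (2).
\end{proof}

\begin{remark}
Letting $R=R_n$ tend to infinity slowly recovers the neck domains of \cite{Z}. Theorem \ref{necks} holds along every further subsequence, so it yields the criteria for subconvergence stated there with lower limits, which for $p>1$ are to be attained along a common subsequence. Our constant $2\pi^2$ in the length formula agrees with Main Proposition 3.1 of \cite{Z}; the introduction of the arXiv version quotes it as $\pi^2$.
\end{remark}

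\end{document}
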